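\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\head}[2]{\medskip\noindent{\bf #1.} [{\sc #2}]\ }
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof of #1. }}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{CONCENTRATION OF INFORMATION FOR\\ RANDOM WALKS AND COMPOUND POISSON LAWS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract: }
We prove that the information content of a random walk on an Abelian group
is exponentially concentrated around the entropy, uniformly in time and in
the group. The upper tail obeys the same bound as for a log-concave density,
with the number of possible steps playing the role of the dimension. The
result holds in discrete and continuous time, for conjugacy-invariant walks
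and, beyond groups, for Ricci-flat graphs. For compound Poisson laws with
arbitrary jumps, the whole log-moment generating function is at most a
universal multiple of that for independent Poisson variables. These results
strengthen the variance bounds of Hermon, Huang, Pedrotti and Salez. The
proofs combine the modified Herbst argument of Kontoyiannis and Madiman
with a sharp discrete Li--Yau inequality.

\section{Introduction}

The {\em information content} of a random variable $X$ with density or mass
function $p$ is $I=-\log p(X)$, and its mean is the entropy $H$. When $I$
stays close to $H$, the law of $X$ is roughly uniform on a set of size $e^H$.
This equipartition property underlies source coding, and since the work of
Salez \cite{salez} it has also been a route to the cutoff phenomenon for
Markov chains. We measure the fluctuations of $I$ by
$$\La(\tau)=\log E\big[e^{\tau(I-H)}\big]=\tau\,(H_{1-\tau}-H),
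\qquad \tau<1,$$
where $H_\al$ is the R\'enyi entropy of order $\al$.

The model result concerns log-concave densities on $\mathbb R^d$. Bobkov and
Madiman \cite{BM} showed that $I$ is then exponentially concentrated on the
scale $\sqrt d$. Fradelizi, Madiman and Wang \cite{FMW} found the optimal
form of this statement,
\begin{equation}\label{eq:fmw}
\La(\tau)\le d\,\big\{-\tau-\log(1-\tau)\big\},\qquad \tau<1.
\end{equation}
In particular $\Var(I)\le d$. Nothing about the density enters except the
dimension.

Our problem is to find a counterpart of (\ref{eq:fmw}) for random walks on
discrete spaces. Convexity is not available there: even on $\mathbb Z$, the
law of a walk with three possible steps can oscillate wildly. Hermon, Huang,
Pedrotti and Salez \cite{HHPS} asked for a discrete theory and developed it
at the level of the variance. They considered symmetric, conjugacy-invariant
walks in continuous time. With $k$ pairs of generators they proved
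$\Var(I)\le16k$, and they showed that $\Var(I)$ is at most a constant times
its value for the free Abelian walk with the same rates. They also raised
the problem of leaving the setting of groups. Their bounds give deviation
probabilities that decay only quadratically.

We obtain exponential bounds by adapting an idea of Kontoyiannis and Madiman
\cite{KM}. To treat a positive variable $g$ that has no exponential moments,
they apply a modified log-Sobolev inequality to $\tau\log g$. The resulting
differential inequality in $\tau$ bounds the power moments of $g$ in terms
of its geometric mean. We take $g=1/p(X)$. Its geometric mean is $e^H$, and
it is heavy-tailed, since $E[g]$ is the size of the support of $p$. In
\cite{KM} the increments of $\log g$ are bounded by hypothesis. Here they
are unbounded, and they have to be controlled on average under the tilted
law proportional to $p^{1-\tau}$, about which little is known in advance.
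A pointwise inequality of Li--Yau type provides this control for all $\tau$
at once.

The argument needs only a local property of the walk. Let $P$ be a doubly
stochastic matrix on a countable set $\Omega$, with finitely many nonzero
entries in each row, and let $P^*$ be its transpose. We call $P$ {\em flat}
if, for each $x\in\Omega$ and each $Q\in\{P,P^*\}$, there are random points
$U,V,W$ such that:
\begin{itemize}
\item[(F1)] $U\sim P(x,\cdot)$ and $V\sim Q(x,\cdot)$ are independent;
\item[(F2)] given $V$ we have $W\sim P(V,\cdot)$, and given $U$ we have
$W\sim Q(U,\cdot)$;
\item[(F3)] if $Q=P^*$, then on the event $\{W=x\}$ we have $P(x,U)=P(V,x)$,
and $U=x$ if and only if $V=x$.
\end{itemize}
In words, two independent steps can be completed to a square. The following
examples are checked in Section~3.

\medskip\noindent
{\bf Example A.} A countable group $G$ acts on $\Omega$, $\mu$ is a finitely
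supported probability on $G$ that is invariant under conjugation, and
$P(x,y)=\mu\{z:zx=y\}$. This includes all finitely supported walks on
Abelian groups, random transpositions, and the Bernoulli--Laplace chain.
No symmetry of $\mu$ is assumed.

\medskip\noindent
{\bf Example B.} $P$ is simple random walk on a graph that is Ricci-flat in
the sense of Chung and Yau \cite{CY}. This means that the graph is
$D$-regular and that for each $x$ there are maps $T_1,\dots,T_D$, defined on
$x$ and its neighbors, with two properties: $T_1v,\dots,T_Dv$ are the
neighbors of $v$, and $\{T_iT_jx\}_j=\{T_jT_ix\}_j$ for each $i$. The
condition is local. It holds, for instance, for a large square grid on the
Klein bottle.

\medskip

Let $(X_n)$ be the chain started at a point $o$, and let $p_n$ be the law of
$X_n$. Write $\Ent_p(g)=E_p[g\log g]-E_p[g]\log E_p[g]$, and set
$$\eta(x)=xe^x-e^x+1,\qquad
\Phi(b,a)=b\log(b/a)-b+a=a\,\eta(\log(b/a)).$$
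Everything rests on the following pair of inequalities.

\head{Theorem 1}{Modified Log-Sobolev and Li--Yau Inequalities}
Let $P$ be flat and $n\ge1$.
\begin{itemize}
\item[{\bf (i)}] For all positive functions $g,h$ on $\Omega$,
$$\Ent_{p_n}(g)\le n\,E\big[\Phi\big(g(X_n),h(X_{n-1})\big)\big].$$
\item[{\bf (ii)}] If each row of $P$ has at most $d+1$ nonzero entries, then
whenever $p_{n-1}(x)>0$,
\begin{equation}\label{eq:LY}
\sum_{y:\,P(x,y)>0}P(x,y)\,\frac{p_{n-1}(x)}{p_n(y)}\le1+\frac dn.
\end{equation}
\end{itemize}

For the multinomial walk on $\mathbb Z^{d+1}$, (\ref{eq:LY}) is an equality
at every $x$ and $n$. Here is the simplest case of the concentration bounds
that follow.

\head{Corollary 2}{Sums of Independent Variables}
Let $d\ge1$, and let $X$ be the sum of any number of i.i.d.\ elements of an
Abelian group, each taking at most $d+1$ values. Then $\Var(I)\le d$, and
for all $s>0$,
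$$\Pr\big\{I-H\ge\sqrt{2ds}+s\big\}\le e^{-s},\qquad
\Pr\big\{I-H\le-\sqrt{2ds}\big\}\le e^{-s}.$$
The same holds if $X$ is compound Poisson and its jumps take at most $d$
values.

\medskip

The general results are stated in Section~2. Theorem~1 is proved in
Section~3, and the concentration bounds in Section~4.

The closest earlier work is \cite{HHPS}, which combines a local Poincar\'e
inequality with a bound on the mean squared increment of $\log p$. A similar
argument appears for Ricci flows in \cite{bamler}. The recent cutoff theorems
of \cite{BHS}\cite{zhu} also rest on estimates of $\Var(I)$. One-dimensional
log-concave sequences are treated in \cite{MP}. We know of no earlier
exponential bound for random walks that is uniform in time and in the group.

Both parts of Theorem~1 have predecessors. Part~(i) is a version of the
inequalities of Bobkov and Ledoux \cite{BL}, Wu \cite{wu} and Massart
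\cite{massart}, and the use of commuting moves to prove such inequalities is
familiar from \cite{CDP}. Continuous-time analogues of the Li--Yau inequality
\cite{LY} on Ricci-flat graphs are proved in
\cite{BHLLMY}\cite{munch}\cite{DKZ}. As in those papers, our gain comes from
the paths that return to their starting point. The estimate (\ref{eq:m})
below is related to the semi-log-convexity bounds of \cite{GLMRS}.

\section{Concentration Bounds}

Our first result shows that the upper-tail half of (\ref{eq:fmw}) holds
unchanged for flat chains.

\head{Theorem 3}{Concentration of Information}
Let $P$ be flat and $d\ge1$. Suppose that either $X=X_n$ and each row of $P$
has at most $d+1$ nonzero entries, or $X$ has law $e^{t(P-\mathrm{Id})}(o,\cdot)$
and each row has at most $d$ nonzero entries off the diagonal.
\begin{itemize}
\item[{\bf (i)}] We have
$$\La(\tau)\le
\begin{cases}
d\,\{-\tau-\log(1-\tau)\},&0\le\tau<1,\\
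d\,\tau^2/2,&\tau\le0.
\end{cases}$$
Hence, for all $u>0$,
$$\Pr\{I-H\ge du\}\le e^{-d\{u-\log(1+u)\}},\qquad
\Pr\{I-H\le-du\}\le e^{-du^2/2}.$$
\item[{\bf (ii)}] $\Var(I)\le d$. In discrete time, more precisely,
$$\Var(I)\le4n\,\mathrm{arsinh}^2\Big(\tfrac12\sqrt{d/n}\Big).$$
\item[{\bf (iii)}] If $P$ is symmetric or is as in Example~A, then
$\max_xp(x)\le2^de^{-H}$. That is, $I\ge H-d\log2$ almost surely.
\end{itemize}

\noindent
{\bf Remarks.}

1. The factor $d$ in (i) cannot be reduced. Let $X$ consist of $d$
independent Poisson$(\la)$ variables and put $\al=1-\tau$. For fixed $\la$,
at least a constant times $1/(\al\log(1/\al))$ Poisson probabilities exceed
$e^{-1/\al}$ when $\al$ is small. Therefore $\La(\tau)\sim d\log(1/\al)$ as
$\tau\uparrow1$. If instead $\la\to\infty$, then $I-H$ converges in law to
$(\chi^2_d-d)/2$. So at no $\tau\in(0,1)$ can the bound be improved by more
than a factor of~2.

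2. In the setting of \cite{HHPS}, part (ii) replaces $16k$ by $2k$. Its
discrete-time form has order $n\log^2(1+\sqrt{d/n})$, which is the order of
their bound when all rates are equal. Here it is obtained without a group.

3. For $\tau<0$ our bound is weaker than (\ref{eq:fmw}), except for large
$|\tau|$ when (iii) applies. Also, the results cover Ricci-flat graphs but
not all non-negatively curved chains, a case that we leave open.

\medskip

Following the argument of \cite{salez}, we obtain a bound on the mixing
window. Chebyshev's inequality would give a power of $1/\epsilon$ in place of
the logarithm.

\head{Corollary 4}{Mixing Window}
Let $\Omega$ be finite, and let $P$ be flat with at most $d+1\ge2$ nonzero
entries in each row. Suppose that the $\ell^2$ norm of $P$ on functions of
mean zero is at most $e^{-1/t_{\rm rel}}$. Let $t(\epsilon)$ be the first $n$
at which $p_n$ is within $\epsilon$ of uniform in total variation. Then for
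$0<\epsilon<1/2$ and $s=\log(2/\epsilon)$,
$$t(\epsilon)-t(1-\epsilon)\le1+t_{\rm rel}\big(\sqrt{2ds}+2s\big).$$

When some jumps are rare, or there are infinitely many of them, counting the
jumps is too crude. Let $\nu$ be a finite measure on a countable group $G$.
Write $\mathrm{CP}(\nu)$ for the law of a product of $N$ independent
elements with law $\nu/|\nu|$, where $N$ is Poisson with mean
$|\nu|=\nu(G)$. Let $\La_\la$ denote the function $\La$ for the
Poisson$(\la)$ law, with $\La_0=0$.

\head{Theorem 5}{Comparison with Independent Poisson Variables}
There is a universal constant $C$ with the following property. Let $G$ act
on $\Omega$, let $\nu$ be invariant under conjugation, and let $X=Zo$ with
$Z\sim\mathrm{CP}(\nu)$. If $H<\infty$, then
\begin{equation}\label{eq:tensor}
\La(\tau)\le C\sum_{z\in G}\La_{\nu(z)}(\tau),\qquad\tau<1.
\end{equation}

\noindent
{\bf Remarks.}

4. For the free Abelian walk, the sum in (\ref{eq:tensor}) equals
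$\La(\tau)$. So the bound is sharp up to the value of $C$, for every $\tau$
and every choice of rates. It says that each gap $|H_\al-H|$,
$0<\al\le\infty$, is at most $C$ times the corresponding gap for the free
walk. For finitely supported $\nu$, letting $\tau\to0$ gives the variance
comparison of \cite{HHPS} without the symmetry assumption. We make no
attempt to optimize $C$.

5. For fixed $\tau\in(0,1)$ we have $\La_\la(\tau)\sim\la^{1-\tau}$ as
$\la\to0$. Thus (\ref{eq:tensor}) gives a power-law tail of order $\tau$ for
$e^{-H}/p(X)$ whenever $\sum_z\nu(z)^{1-\tau}<\infty$. As in \cite{KM}, the
admissible orders are determined by the tail of the jump distribution.

\section{Proof of Theorem~1}

For (i), set $\Gamma(g,h)(x)=\sum_yP(x,y)\Phi(g(y),h(x))$, and take $U,V,W$
for $Q=P$. By (F1) and (F2) we have $Pg(U)=E[g(W)\,|\,U]$ and
$Ph(x)=E[h(V)\,|\,U]$. Since $\Phi$ is jointly convex,
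\begin{equation}\label{eq:comm}
\Gamma(Pg,Ph)(x)=E\,\Phi\big(Pg(U),Ph(x)\big)
\le E\,\Phi\big(g(W),h(V)\big)=P\Gamma(g,h)(x).
\end{equation}
The martingale $M_k=P^{n-k}g(X_k)$ expresses $\Ent_{p_n}(g)$ as the sum, over
$1\le k\le n$, of the expected entropy of $M_k$ given $X_{k-1}$. For any
positive random variable $M$ and any $c>0$ we have $\Ent(M)\le E\,\Phi(M,c)$.
Choosing $c=P^{n-k}h(X_{k-1})$ and iterating (\ref{eq:comm}) gives
$$\Ent_{p_n}(g)\le\sum_{k=1}^nP^{k-1}\Gamma(P^{n-k}g,P^{n-k}h)(o)
\le n\,P^{n-1}\Gamma(g,h)(o),$$
which is (i).

For (ii), write $R_n(x)$ for the left side of (\ref{eq:LY}). We use
induction on $n$. The number $R_1(o)$ counts the nonzero entries of a row,
so the claim holds for $n=1$. Let $n\ge2$ and fix $x$ with $p_{n-1}(x)>0$.
Let $u,v,w$ be $p_{n-2},p_{n-1},p_n$, each divided by $p_{n-1}(x)$, so that
$$v=P^*u,\qquad w=P^*v,\qquad v(x)=1.$$
Take $U,V,W$ for $Q=P^*$. Then $E[u(V)\,|\,U]=1$ and $E[v(W)\,|\,U]=w(U)$.
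Note that $u(V)>0$ implies $v(W)>0$. With the convention $0/0=0$,
conditioning on $V$ and using the induction hypothesis gives
\begin{equation}\label{eq:ind}
E\Big[\frac{u(V)^2}{v(W)}\Big]=E\big[u(V)R_{n-1}(V)\big]\le1+\frac d{n-1}.
\end{equation}

We now bound the same expectation from below. For $y$ with $P(x,y)>0$, put
$$t_y=\frac{P(x,y)}{w(y)}\in(0,1],\qquad
s_y=E\big[u(V)1_{\{W=x\}}\,\big|\,U=y\big].$$
Then $R:=R_n(x)=\sum_yt_y$. By (F3) and (F2),
$$\sum_ys_y=E\Big[\frac{u(V)1_{\{W=x\}}}{P(x,U)}\Big]
=E\Big[\frac{u(V)1_{\{W=x\}}}{P(V,x)}\Big]=E[u(V)]=1.$$
Given $U=y$, the event $\{W=x\}$ has probability $P(x,y)$. So the conditional
integrals of $v(W)$ over this event and over its complement are $P(x,y)$ and
$P(x,y)(1-t_y)/t_y$. Applying Cauchy--Schwarz on each of the two events,
$$P(x,y)\,E\Big[\frac{u(V)^2}{v(W)}\,\Big|\,U=y\Big]
\ge s_y^2+\frac{t_y(1-s_y)^2}{1-t_y}
=t_y+\frac{(t_y-s_y)^2}{1-t_y}.$$
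If $t_y=1$, then $v(W)$ and hence $u(V)$ vanish on the complement. In that
case $s_y=1$ and the fractions are read as zero.

We may assume $R>1=\sum_ys_y$. Then some $t_y$ is less than $1$, and
$0<\sum_y(1-t_y)\le d+1-R$. Sum over $y$, apply Cauchy--Schwarz once more,
and compare with (\ref{eq:ind}):
$$R+\frac{(R-1)^2}{d+1-R}\le1+\frac d{n-1}.$$
With $r=R-1$ this reads $rd/(d-r)\le d/(n-1)$, that is, $r\le d/n$. \done

It remains to check flatness in the examples. In Example~A, take
$$U=z_1x,\qquad V=z_2x,\qquad W=z_1z_2x,$$
where $z_1,z_2$ are independent and $z_1\sim\mu$. We let $z_2\sim\mu$ if
$Q=P$, and $z_2^{-1}\sim\mu$ if $Q=P^*$. We have
$W=z_1V=(z_1z_2z_1^{-1})U$, and given $z_1$ the element $z_1z_2z_1^{-1}$ has
the law of $z_2$. This proves (F2). Conjugacy invariance also gives
$P(za,zb)=P(a,b)$ for all $z\in G$. On $\{W=x\}$ the element $z_1$ maps the
pair $(V,x)$ to $(x,U)$, and (F3) follows.

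In Example~B we have $P=P^*$. Take $i,j$ independent and uniform, and set
$U=T_ix$, $V=T_jx$, $W=T_iT_jx$. The two defining properties give (F2).
Property (F3) holds because the graph is regular and has no loops.

Finally, if $P$ is flat then so is the lazy kernel
$P_\theta=(1-\theta)\mathrm{Id}+\theta P$. To see this, toss two independent
coins with success probability $\theta$. Replace $(U,V,W)$ by $(U,V,W)$,
$(U,x,U)$, $(x,V,V)$ or $(x,x,x)$ according as both, only the first, only
the second, or neither succeeds. Properties (F1)--(F3) carry over directly.

\section{Concentration Proofs}

Throughout this section $\tau<1$ and $\al=1-\tau$. For the law $p$ under
consideration we have
\begin{equation}\label{eq:herbst}
\frac{\Ent_p(p^{-\tau})}{E_p[p^{-\tau}]}
=\tau\La'(\tau)-\La(\tau)=\tau^2\frac{d}{d\tau}\Big[\frac{\La(\tau)}\tau\Big].
\end{equation}
Also $\La(\tau)/\tau\to0$ as $\tau\to0$. Integrating from $0$ gives the
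following {\em comparison principle}. If $\La_*$ is smooth, is $O(\tau^2)$
at $0$, and satisfies $\tau\La'-\La\le\tau\La_*'-\La_*$ on an interval
containing $0$, then $\La\le\La_*$ on that interval.

Define
$$B_\al(y)=(e^y-1)(1-e^{-\al y}),\qquad
\gamma(\tau)=\begin{cases}
\int_0^\tau u(1-u)^{-2}\,du,&0\le\tau<1,\\
\tau^2/2,&\tau\le0.\end{cases}$$
Note that $\gamma=\tau k'-k$, where $k(\tau)=-\tau-\log(1-\tau)$ for
$\tau\ge0$ and $k(\tau)=\tau^2/2$ for $\tau\le0$.

The next proposition is the modified Herbst step. It replaces the uniform
bound on increments used in \cite{KM} by a single moment bound under the
tilted law.

\medskip\noindent
{\bf Proposition 6.} Under the assumptions of Theorem~1(ii), let $X=X_n$ and
$\tau\ne0$. There is a random variable $\zeta$ such that
$$\tau\La'(\tau)-\La(\tau)\le n\,E\,\eta(\tau\zeta)
\qquad\mbox{and}\qquad E\,B_\al(\zeta)\le d/n.$$
Moreover, $|\zeta|$ is bounded by a constant that does not depend on $\tau$.

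\pf{Proposition 6}
Let $A_j=\sum_xp_j(x)^\al$. Give $(x,y)$ the law
$p_{n-1}(x)^\al P(x,y)/A_{n-1}$, and put
$$\xi=\log\frac{p_{n-1}(x)}{p_n(y)},\qquad
\delta=\frac1\tau\log\frac{A_n}{A_{n-1}},\qquad\zeta=\xi-\delta.$$
Apply Theorem~1(i) with $g=p_n^{-\tau}$ and $h=e^{\tau\delta}p_{n-1}^{-\tau}$,
both set equal to $1$ off the supports. The right side becomes
$nA_nE\,\eta(\tau\zeta)$. Since $E_{p_n}[g]=A_n$, the first claim follows
from (\ref{eq:herbst}).

Next we record three moments of $\xi$:
$$E\,e^{\tau\xi}=e^{\tau\delta},\qquad
E\,e^{-\al\xi}\le e^{\tau\delta},\qquad
E\,e^{\xi}\le1+d/n.$$
The first follows from $p_n=p_{n-1}P$. The second holds because the columns
of $P$ sum to one. The third is (\ref{eq:LY}). Since $-\al<\tau<1$, the
monotonicity of power means gives
$$-\tau\delta/\al\le\delta\le\log(1+d/n).$$
The left inequality says $\delta\ge0$. As $\xi$ takes finitely many values,
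none depending on $\tau$, this bounds $|\zeta|$. Finally,
$B_\al(\zeta)=e^\zeta-e^{\tau\zeta}-1+e^{-\al\zeta}$, so
$$E\,B_\al(\zeta)\le(1+d/n)e^{-\delta}+e^\delta-2.$$
The right side is convex in $\delta$. It equals $d/n$ at both $\delta=0$ and
$\delta=\log(1+d/n)$, so it is at most $d/n$ in between. \done

The two quantities in Proposition~6 are linked by a scalar inequality.

\medskip\noindent
{\bf Lemma 7.} For all $\tau<1$ and all real $y$,
$\;\eta(\tau y)\le\gamma(\tau)B_\al(y)$.

\pf{Lemma 7}
Assume $\tau y\ne0$. The function
$S(x)=\sinh(x)/x=\frac12\int_{-1}^1e^{vx}dv$ is even and log-convex, with
$S\ge1$ and $|S'|<S$. On $[0,\infty)$ it is increasing, and $S'$ is convex
with $S'(0)=0$. With $x=\tau y/2$,
$$\eta(\tau y)=\tfrac12\tau^2y^2e^x\,(S+S')(x),\qquad
B_\al(y)=\al y^2e^x\,S(y/2)\,S(\al y/2).$$
So we must show that
\begin{equation}\label{eq:S}
(S+S')(x)\le\kappa\,S(y/2)\,S(\al y/2),\qquad
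\kappa:=2\al\gamma(\tau)/\tau^2.
\end{equation}

For $\tau<0$ we have $\kappa=\al$. For $0<\tau<1$, a change of variables and
an integration by parts give
$$\kappa=2\al\int_0^1\frac{s\,ds}{(1-\tau s)^2}
=2\int_0^1\frac{1-s}{1-\tau s}\,ds\ge1+\frac\tau3.$$
In this case Cauchy--Schwarz also gives
\begin{equation}\label{eq:kappa}
(2-\kappa)^2=4\al^2\Big(\int_0^1\frac{s\,ds}{1-\tau s}\Big)^2\le\al\kappa.
\end{equation}

If $x<0$, then $S'(x)<0$, and (\ref{eq:S}) holds because $\kappa\ge1$ and
$|\tau|\le\max(1,\al)$. Now let $x>0$. If $\tau\le-1$, then
$(S+S')(x)\le2S(x)\le\al S(\al y/2)$. If $-1<\tau<0$, then $S(x)\le S(y/2)$
and $S'(x)\le|\tau|S'(|y|/2)\le|\tau|S(y/2)$. Both cases give (\ref{eq:S}).

There remains $0<\tau<1$. Put $g=S'(x)/S(x)\in(0,1)$ and $a=\al/\tau$, so
that $y/2=x+ax$. From $S''+2S'/x=S$ and $S''\ge g^2S$ we get
$x\ge2g/(1-g^2)\ge g/(1-g)$. By log-convexity,
$$S(y/2)\ge S(x)e^{axg}\ge S(x)\Big(1+\frac{ag^2}{1-g}\Big).$$
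It therefore suffices that $1+g\le\kappa\{1+ag^2/(1-g)\}$, which is the same
as
$$(\kappa a+1)g^2-\kappa g+\kappa-1\ge0.$$
The discriminant of this quadratic is $(2-\kappa)^2-4\kappa a(\kappa-1)$. By
(\ref{eq:kappa}) and $\kappa-1\ge\tau/3$, it is at most
$\al\kappa-\frac43\al\kappa<0$. \done

\pf{Theorem 3}
We begin with discrete time. Proposition~6 and Lemma~7 give
$\tau\La'-\La\le d\,\gamma(\tau)$. The comparison principle yields the bound
on $\La$ in (i). The tail bounds follow from Markov's inequality with
$\tau=u/(1+u)$ and $\tau=-u$.

For (ii), let $\tau\to0$ in Proposition~6. Since $\zeta$ is bounded,
$$\Var(I)\le nE[\zeta^2]+O(\tau),\qquad
E[2\cosh\zeta-2]\le d/n+O(\tau).$$
The map $s\mapsto2\cosh\sqrt s-2=4\sinh^2(\sqrt s/2)$ is convex and
increasing. Jensen's inequality gives the stated bound, which is at most $d$.

For (iii), suppose $p_n(x)>0$ and iterate (\ref{eq:LY}) from time $n$ to
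time $2n$:
$$\sum_y\frac{P^n(x,y)}{p_{2n}(y)}
\le\frac1{p_n(x)}\prod_{j=n+1}^{2n}\Big(1+\frac dj\Big)\le\frac{2^d}{p_n(x)}.$$
By the inequalities of Jensen and Gibbs, the left side is at least
$e^{H(x)}$, where $H(x)$ is the entropy of $P^n(x,\cdot)$. Thus
$P^n(o,x)\le2^de^{-H(x)}$. In Example~A, $H(x)=H(o)$ on the orbit of $o$. If
$P$ is symmetric, exchange the roles of $o$ and $x$.

For continuous time, apply these results to $n$ steps of the flat kernel
$P_{t/n}$, whose rows have at most $d+1$ nonzero entries. As $n\to\infty$,
the laws converge pointwise to $e^{t(P-\mathrm{Id})}(o,\cdot)$. At most
$d^j$ points need exactly $j$ moves to be reached from $o$, and each has
mass at most $t^j/j!$ under all of these laws. By dominated convergence, the
entropies, the variances and the sums $\sum p^\al$ converge to finite
limits. The bounds pass to the limit. \done

\pf{Corollary 2}
Apply Theorem~3 to Example~A, with the group generated by the summands
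acting on itself. For the upper tail take $u=v+v^2/2$, where
$v=\sqrt{2s/d}$. Then $\log(1+u)\le v$, so $d\{u-\log(1+u)\}\ge s$. For the
lower tail take $u=v$. \done

\pf{Corollary 4}
Let $n=t(1-\epsilon)$ and $r=\sqrt{2ds}$. The two tail bounds just derived
hold for every flat chain, with $e^{-s}=\epsilon/2$. The set where
$I\le H+r+s$ has at most $e^{H+r+s}$ points, and its complement has
$p_n$-mass at most $\epsilon/2$. The overlap of $p_n$ with the uniform law
is at least $\epsilon$. Hence $e^{H+r+s}/|\Omega|\ge\epsilon/2$, or
$$\log|\Omega|-H\le r+2s.$$
Discard the points where $I<H-r$, which have mass at most $\epsilon/2$. What
remains of $p_n$ has density at most $e^{2r+2s}$ with respect to the uniform
law, so this density has $L^2$ norm at most $e^{r+s}$. After $j$ further
steps the total variation distance is at most
$\epsilon/2+\frac12e^{r+s-j/t_{\rm rel}}$. This is at most $\epsilon$ once
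$j\ge t_{\rm rel}(r+2s)$. \done

We turn to Theorem~5. Until the last paragraph of its proof, $\nu$ is
finitely supported. As in the proof of Theorem~3, $\La$ is then finite and
smooth on $(-\infty,1)$. Let $q$ be the probability proportional to $p^\al$.
For $z$ with $\nu(z)>0$, and $x$ in the support of $p$, set
$$y_z(x)=\log\frac{p(x)}{p(zx)},\qquad
\Delta_z(\tau)=\nu(z)\,E_q\,\eta(\tau y_z).$$
The first lemma bounds the contribution of a single jump.

\medskip\noindent
{\bf Lemma 8.} Let $\la=\nu(z)>0$ and $-1\le\tau<1$. Then
$\Delta_z(\tau)\le\gamma(\tau)$. If also $\la\le1/16$ and $\la^\al\le1/2$,
then
$$\Delta_z(\tau)\le48\,\la\,\eta(\tau L),\qquad L=\log(1/\la).$$

\pf{Lemma 8}
In the convolution algebra of $G$ we have
$\mathrm{CP}(\nu)=e^{-|\nu|}\exp(\nu)$, and $\nu$ commutes with the point
mass $\delta_z$. We may therefore write $X=z^NX'$, where $N$ is
Poisson$(\la)$ and independent of $X'$. In particular $p(x)>0$ implies
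$p(zx)>0$. On the support of $p$,
$$m(x):=E[N\,|\,X=x]=\la\,\frac{p(z^{-1}x)}{p(x)},\qquad
E[N(N-1)\,|\,X=x]=\la^2\,\frac{p(z^{-2}x)}{p(x)}.$$
At the point $zx$, the second expression equals $m(x)m(zx)$. By Jensen's
inequality it is at least $m(zx)^2-m(zx)$. Hence
\begin{equation}\label{eq:m}
m(zx)\le m(x)+1.
\end{equation}

Write $y=y_z$ and $\rho=m/\la$. Then $e^{y(x)}=\rho(zx)$ and
$q(x)=q(zx)\rho(zx)^\al$. As $x$ ranges over the support, $zx$ ranges over
its points with $m>0$. So for every $F\ge0$,
\begin{equation}\label{eq:change}
E_qF(e^y)=E_q\big[\rho^\al F(\rho);\,\rho>0\big].
\end{equation}
This gives $E_q\rho^\al=1$ and $E_qe^{-\al y}\le1$. Together with
(\ref{eq:m}) it also gives, for bounded nondecreasing $\phi\ge0$,
\begin{equation}\label{eq:stein}
E_q[\rho^\al\phi(m)]\le E_q\,\phi(m+1).
\end{equation}

Let $m_R=\min(m,R)$, with $R>\max(\la,1)$. Taking $\phi(m)=m_R$ in
(\ref{eq:stein}) gives $E_q[(\rho^\al-1)(m_R-\la)]\le1$. The integrand is
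nonnegative, so we may let $R\to\infty$. By (\ref{eq:change}),
$$E_qB_\al(y)\le E_q[(\rho^\al-1)(\rho-1)]\le1/\la.$$
Lemma~7 now proves the first claim.

For the second claim, take $\phi(m)=m_R^2$ and put $M=(E_qm_R^2)^{1/2}$.
Since $m^\al m_R^2\ge m_R^2-1$ and $\la^\al\le1/2$, (\ref{eq:stein}) gives
$M^2-1\le(M+1)^2/2$. Thus $M\le3$, and $E_q(1+m)^2\le16$. We treat the two
signs of $y$ separately, using
$$\eta(x)=x^2\int_0^1se^{sx}ds.$$

Suppose $y>0$, and put $b=\log(1+m)$. By (\ref{eq:m}), $y\le L+b$. Since
$L\ge1$,
$$\eta(\tau y)\le\eta(\tau(L+b))\le(1+b)^2e^b\,\eta(\tau L)
\le2(1+m)^2\eta(\tau L).$$
This part contributes at most $32\,\eta(\tau L)$ to $E_q\eta(\tau y)$.

Suppose $y\le0$. Then $\eta(\tau y)\le4\tau^2e^{-\al y}$. To check this,
bound $\eta(\tau y)$ by $\frac12\tau^2y^2e^{\tau y}$ if $\tau\le0$, by
$\frac12\tau^2y^2$ if $0<\tau\le\frac12$, and by $1$ if $\tau>\frac12$. So
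this part contributes at most $4\tau^2$. Finally
$\eta(\tau L)\ge\eta(\tau)\ge\tau^2/4$, so $4\tau^2\le16\,\eta(\tau L)$.
\done

The second lemma gives the matching lower bound for a Poisson variable.
Below, $c$ and $C$ denote positive universal constants whose values may
change from line to line. Let $\psi(\theta)=\theta\log^2\theta$ for
$\theta\le1/2$, and $\psi(\theta)=1$ for $\theta>1/2$.

\medskip\noindent
{\bf Lemma 9.} For $\la>0$, $-1\le u<1$ and $\beta=1-u$, we have
$\La_\la''(u)\ge c\,\beta^{-2}\psi(\la^\beta)$.

\pf{Lemma 9}
Let $r_j$ be the probabilities proportional to $(\la^j/j!)^\beta$. Then
$\La_\la''(u)=\beta^{-2}\Var_r(\log r)$. Put $\theta=\la^\beta$. If
$\theta\le1/2$, then $r_0\ge1/2$ and $r_1=\theta r_0$, so
$$\Var_r(\log r)\ge r_0r_1\log^2\theta\ge\psi(\theta)/4.$$

Now let $\theta>1/2$. With $k=\lfloor\la\rfloor$, put
$$a_i=\beta\log\frac{k+i}\la,\qquad
J_j=a_1+\dots+a_j=\log\frac{r_k}{r_{k+j}}.$$
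The sequence $(a_i)_{i\ge1}$ is positive, increasing and concave, with
$a_1\le2$ and $a_{i+1}-a_i\le2$. Let $\ell$ be the least integer $\ell\ge2$
with $J_\ell\ge1$. Then $J_{\ell-1}\le2$ and $a_\ell\le4$, so $J_\ell\le6$.
Concavity gives $J_\ell\ge\ell a_\ell/2$, and also $a_i\le5a_\ell$ for
$i\le3\ell$. Hence $J_{3\ell}\le21J_\ell\le126$.

Since $J_{j+\ell}\ge J_j+1$, we have $\sum_{j\ge0}r_{k+j}\le2\ell r_k$. For
$1\le j\le k$ we also have $r_{k-j}\le r_{k+j-1}$, because
$(k+j-1)!/(k-j)!\le k^{2j-1}\le\la^{2j-1}$. Therefore $\ell r_k\ge1/4$.
It follows that the intervals $[k,k+\ell)$ and $[k+2\ell,k+3\ell)$ each have
mass at least $e^{-126}/4$. The values of $\log r$ on the first exceed those
on the second by at least $1$. Thus $\Var_r(\log r)\ge c$. \done

\pf{Theorem 5}
Apply Theorem~1(i), with $h=g$, to $n$ steps of the lazy walk that makes
the jump $z$ with probability $\nu(z)/n$. Letting $n\to\infty$ gives, for
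$g$ bounded away from $0$ and $\infty$,
$$\Ent_p(g)\le\sum_z\nu(z)\,E\,\Phi\big(g(zX),g(X)\big).$$
Truncating $g$ to an interval $[1/R,R]$ does not increase $\Phi$. So the
inequality extends to $g=p^{-\tau}$ by dominated convergence on the left. By
(\ref{eq:herbst}),
\begin{equation}\label{eq:sum}
\tau\La'(\tau)-\La(\tau)\le\sum_z\Delta_z(\tau).
\end{equation}

{\em The range $-1\le\tau<1$.} Fix $z$ and put $\la=\nu(z)$. We claim that
$\Delta_z(\tau)\le CD(\tau)$, where
$$D(\tau)=\tau\La_\la'(\tau)-\La_\la(\tau)=\int_0^\tau u\,\La_\la''(u)\,du.$$
There are three cases, and in each we use Lemma~9.
\begin{itemize}
\item If $\la>1/16$, then $\psi(\la^\beta)\ge c$ for $0<\beta\le2$. Hence
$D(\tau)\ge c\,\gamma(\tau)$.
\item If $\la\le1/16$ and $\la^\al\le1/2$, then
$\La_\la''(u)\ge c\la L^2e^{uL}$ for $u$ between $0$ and $\tau$. Hence
$D(\tau)\ge c\la\,\eta(\tau L)$.
\item If $\la\le1/16$ and $\la^\al>1/2$, then $\al<1/4$. For
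$\beta\in[\al,2\al]$ we have $\psi(\la^\beta)\ge c$ and $u\ge1/2$. Hence
$D(\tau)\ge c/\al\ge c\,\gamma(\tau)$.
\end{itemize}
Lemma~8 gives the claim in each case. By (\ref{eq:sum}) and the comparison
principle, (\ref{eq:tensor}) holds in this range.

{\em The range $\tau<-1$.} Write $\nu=\nu_1+\nu_2$, where $\nu_1$ consists
of the $d_1$ atoms of mass greater than $1/16$. Both parts are invariant
under conjugation, so they commute. Thus $X$ has the law of $Z_2Y$, where
$Y=Z_1o$ and the $Z_i\sim\mathrm{CP}(\nu_i)$ are independent. Writing
$H(\cdot)$ for entropy, we have $H\le H(Y)+H(Z_2)$. Also $\max p$ is at most
the largest atom of $Y$. Theorem~3(iii) then gives
$$H+\log\max p\le d_1\log2+H(Z_2).$$
The variable $Z_2$ is the identity with probability at least $e^{-|\nu_2|}$.
Applying the case $\tau=-1$ to $Z_2$, with $G$ acting on itself,
$$H(Z_2)-2|\nu_2|\le H(Z_2)+\log\sum_z\Pr\{Z_2=z\}^2
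\le C\sum_z\La_{\nu(z)}(-1).$$
By Lemma~9,
$$\La_\la(-1)=\int_{-1}^0(1+u)\La_\la''(u)\,du\ge c\min(1,\la).$$
Combining the last three displays gives
$H+\log\max p\le C\sum_z\La_{\nu(z)}(-1)$. For $\tau<-1$ we have
$\La(\tau)\le|\tau|(H+\log\max p)$, while convexity gives
$|\tau|\La_\la(-1)\le\La_\la(\tau)$. This proves (\ref{eq:tensor}).

{\em General $\nu$.} Let $\nu_j$ be the restriction of $\nu$ to its atoms of
mass greater than $1/j$. It is finitely supported and invariant under
conjugation. Let $Y_j$ be the corresponding variable and $p^{(j)}$ its law.
Then $X$ has the law of $Z'Y_j$, with $Z'\sim\mathrm{CP}(\nu-\nu_j)$
independent of $Y_j$. Hence $p^{(j)}\to p$ pointwise, and $H(Y_j)\le H$. By
Fatou's lemma, $H(Y_j)\to H$ and
$\sum p^\al\le\liminf_j\sum(p^{(j)})^\al$. Since
$\La(\tau)=\log\sum p^\al-\tau H$ and every $\La_\la$ is nonnegative,
(\ref{eq:tensor}) passes to the limit. \done

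\end{document}
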